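\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\SE}{\mathit{SE}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{The maximum number of edges of a graph of strong convex dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Graphs of strong convex dimension $2$ are those that can be drawn with both the vertices and the edge midpoints in strictly convex position. Garc\'ia-Marco and Knauer showed that the maximum number of edges of such a graph on $n$ vertices lies between $\lfloor\frac32(n-1)\rfloor$ and $2n-3$. We prove that it is exactly $2n-6$ for all sufficiently large $n$, and that it lies between $2n-6$ and $2n-4$ for every $n\ge4$. Our examples include graphs of minimum degree $3$, which refutes the conjecture that all these graphs are $2$-degenerate. As an application, we show that for large $n$ a strictly convex subset of the Minkowski sum of a convex $n$-point set with itself has at most $2n-3$ points, and that this is best possible.
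\end{abstract}

\section{Introduction}

A finite planar set is \emph{strictly convex} if none of its points lies in the convex hull of the others. Following~\cite{GK}, we write $\mathcal G_s^s$ for the class of graphs with a straight-line drawing in which the vertices are distinct and form a strictly convex set, and the same holds for the midpoints of the edges. Let $g_s^s(n)$ be the largest number of edges of an $n$-vertex graph in $\mathcal G_s^s$. Let $\widetilde g_s^s(n)$ be the largest size of a strictly convex subset of $A+A=\{a+a'\mid a,a'\in A\}$, over all strictly convex sets $A$ of $n$ points.

\subsubsection*{Previous results and related problems:}
The class $\mathcal G_s^s$ was introduced by Halman, Onn, and Rothblum~\cite{HOR}, who proved $n\le g_s^s(n)\le5n-8$. The best bounds known to us are those of Garc\'ia-Marco and Knauer~\cite{GK}:
\[
\lfloor\tfrac32(n-1)\rfloor\le g_s^s(n)\le2n-3,\qquad
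\lfloor\tfrac32n\rfloor\le\widetilde g_s^s(n)\le2n-2 .
\]
They left the exact values open, and showed that $2n-3$ is the right number of edges if the midpoints may be collinear. They knew of no cubic graph in $\mathcal G_s^s$ and conjectured that every graph in this class is $2$-degenerate.

Related problems have superlinear answers. For two arbitrary $n$-point sets, the largest strictly convex subset of their Minkowski sum has size $\Theta(n^{4/3})$ in the worst case~\cite{EPRS,Bilka,SV}. For two different convex sets the order is $n\log n$, by results of Tiwary~\cite{Tiwary} and of Skomra and Thomass\'e~\cite{ST}. Higher dimensions and hypergraphs are treated in~\cite{MP}.

\subsubsection*{Our results:}
We prove that for all sufficiently large $n$,
\[
g_s^s(n)=2n-6\qquad\text{and}\qquad\widetilde g_s^s(n)=2n-3 .
\]
Both lower bounds hold for every $n\ge3$ and come from one explicit drawing. This drawing also yields a cubic graph in $\mathcal G_s^s$, so the degeneracy conjecture is false. For every $n\ge4$ we prove $g_s^s(n)\le2n-4$. Since $g_s^s(6)=8$ and $g_s^s(7)\ge9$, the formula $2n-6$ does require $n$ to be large. Our proof uses compactness and gives no explicit threshold.

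The upper bounds build on the counting of exterior edges in~\cite{GK}. Lemma~\ref{lem:ext} is essentially taken from there, and so is the idea of looking for doubly exterior edges in nested arcs. The construction uses that a short convex chain added to a rotated copy of itself is again a convex chain, a device that also appears in~\cite{ST}.

\section{Graph drawings}

From now on, a \emph{drawing} is one that witnesses membership in $\mathcal G_s^s$. The \emph{sum} of an edge $uv$ is the point $u+v$. We denote by $P$ the convex hull of the vertices and by $Q$ that of the sums. The \emph{deficiency} of a graph with $n$ vertices and $m$ edges is $D=2n-m$.

\subsection{A construction with $2n-6$ edges}

Let $R(x,y)=(-y,x-y)$. This map is conjugate to the rotation by $2\pi/3$.

\begin{definition}
For $N\ge0$ and $\varepsilon>0$ put $q=(13,0)$, $w=(21,8)$, and $u_j=u(j\varepsilon)$ for $1\le j\le N$, where $u(s)=(24+s-s^2,\,12+5s)$. The graph $T_N$ consists of these points, the edges
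\[
\{q,w\},\qquad\{w,Rq\},\qquad\{q,u_j\},\qquad\{u_j,Ru_j\}\qquad(1\le j\le N),
\]
and the images of all of these under $R$ and $R^2$.
\end{definition}

\begin{theorem}\label{thm:lower}
For small $\varepsilon$ the vertices of $T_N$ form a strictly convex set, and so do the sums of its edges together with $2q,2Rq,2R^2q$. In particular, $g_s^s(n)\ge2n-6$ for all $n\ge3$.
\end{theorem}

\begin{proof}
We may assume $N\ge2$. Consider the two sequences
\begin{gather*}
q,\ w,\ u_1,\dots,u_N,\ Rq,\ Rw,\\
2q,\ q+w,\ q+u_1,\dots,q+u_N,\ w+Rq,\ u_1+Ru_1,\dots,u_N+Ru_N,\ 2Rq,\ Rq+Rw .
\end{gather*}
The curve $u(s)$ turns left and has tangent $(1,5)$ at $s=0$. As $\det(I+R)=1$, the curve $u(s)+Ru(s)$ also turns left, and its tangent at $s=0$ is $(-4,1)$. For $\varepsilon\to0$ the directions of the steps of the two sequences tend to
\begin{gather*}
(8,8),\ (3,4),\ (1,5),\ (-24,1),\ (-8,0),\\
(8,8),\ (3,4),\ (1,5),\ (-16,9),\ (-9,3),\ (-4,1),\ (-12,2),\ (-8,0),
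\end{gather*}
where the two tangents stand for all the steps along their curves. In both lists the angle increases strictly from $(8,8)$ to $R(8,8)=(-8,0)$. Applying $R$ and $R^2$, we obtain two closed polygons that turn left at every corner and make one full turn. So both are strictly convex.

The graph $T_N$ has $3N+6$ vertices and $6N+6$ edges, that is, deficiency $6$. Deleting some of the three vertices $R^iw$, which have degree $2$, keeps the deficiency and gives every $n\ge3$.
\end{proof}

\begin{corollary}
The class $\mathcal G_s^s$ contains graphs of minimum degree $3$ on $3N+3$ vertices for all $N\ge3$, among them a cubic graph on $12$ vertices.
\end{corollary}

\begin{proof}
After deleting $w,Rw,R^2w$ from $T_N$, all degrees are $3$ or $N$.
\end{proof}

\subsection{Exterior edges and ears}

Fix a drawing. The \emph{height} of a point in direction $\theta$ is its scalar product with $(\cos\theta,\sin\theta)$. For each edge $e$ fix a direction $\theta_e$ in which its sum is the unique highest sum and all vertices have different heights. The higher endpoint of $e$ in this direction \emph{owns} $e$.

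List the vertices counterclockwise and repeat the list periodically. We write $<$ for the resulting order and $u^+$ for the next occurrence of $u$. Let $l(u)$ and $r(u)$ be the last neighbor of $u$ before $u$ and the first one after it. The edges $ul(u)$ and $ur(u)$ are \emph{exterior} at $u$.

\begin{lemma}\label{lem:ext}
Every edge is exterior at its owner.
\end{lemma}

\begin{proof}
Let $u$ own $uv$. In direction $\theta_{uv}$, the vertices at least as high as $v$ form an arc. It contains $u$ and $v$, but no other neighbor of $u$.
\end{proof}

For $u<v<u^+$ let $\nu(u,v)$ be the angle of the normal of the chord $uv$ that points towards the boundary arc from $u$ to $v$. We choose these real numbers so that $\nu$ is strictly increasing in both arguments and $\nu(v,u^+)=\nu(u,v)+\pi$. Then $u$ is higher than $v$ in the directions between $\nu(u,v)-\pi$ and $\nu(u,v)$, and lower during the next half-turn.

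In the lemmas of this subsection we assume minimum degree at least $2$, so that $l(u)<u<r(u)<l(u)^+$. Put $\mu_u=\nu(l(u),r(u))$.

\begin{lemma}\label{lem:angles}
If $u$ owns $ur(u)$, then the direction of this edge is represented by a number $\rho_u$ with $\mu_u<\rho_u<\nu(u,r(u))$. If moreover $xy$ is an edge with $u<x<y\le r(u)$, then $\rho_u<\nu(u,x)$.

Symmetrically, if $u$ owns $ul(u)$, its direction is represented by $\lambda_u$ with $\nu(l(u),u)<\lambda_u<\mu_u$, and $\lambda_u>\nu(y,u)$ for every edge $xy$ with $l(u)\le x<y<u$.
\end{lemma}

\begin{proof}
In the direction of $ur(u)$, the vertex $u$ is higher than $r(u)$, which is higher than $l(u)$. This gives the first claim. It also shows that all vertices of $[u,r(u)]$, in particular $y$, are at least as high as $r(u)$. Since $u+r(u)$ is higher than $x+y$, the vertex $u$ is higher than $x$.
\end{proof}

\begin{lemma}\label{lem:key}
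Let $u<u'$. If $u$ owns $ur(u)$ and $u'$ owns $u'l(u')$, then $l(u)<l(u')$ or $r(u)<r(u')$. In particular, distinct vertices owning two edges have distinct pairs $(l(u),r(u))$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:angles} gives $\mu_u<\nu(u,u')<\mu_{u'}$, while the monotonicity of $\nu$ gives $\mu_{u'}\le\mu_u$.
\end{proof}

An \emph{ear} is an inclusion-minimal interval $[x,y]$ such that $xy$ is an edge. Then $y=r(x)$ and $x=l(y)$. Number the ears $[x_i,y_i]$, $i\in\mathbb Z$, so that both ends increase, and let $k$ be the number of ears per turn. We call $i$ a \emph{gap} if $y_i<x_{i+1}$. Every vertex has two \emph{slots}, one for each exterior edge, and a slot is \emph{empty} if the vertex does not own that edge. By Lemma~\ref{lem:ext}, $D$ is the number of empty slots, and also the number of edges that are exterior at both ends.

\begin{lemma}\label{lem:ears}
The deficiency is at least $k$ plus the number of gaps per turn.
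\end{lemma}

\begin{proof}
Each ear leaves one of its two slots empty. Let $i$ be a gap. Since every edge spans an ear, $l(x_{i+1})\le x_i=l(y_i)$ and $r(x_{i+1})=y_{i+1}\le r(y_i)$. By Lemma~\ref{lem:key}, the $r$-slot of $y_i$ or the $l$-slot of $x_{i+1}$ is empty. These slots belong to no ear and to no other gap.
\end{proof}

\begin{theorem}\label{thm:four}
For all $n\ge4$ we have $g_s^s(n)\le2n-4$.
\end{theorem}

\begin{proof}
Graphs on two or three vertices have $D\ge3$, and deleting a vertex of degree at most $1$ decreases $D$. By induction we may therefore assume minimum degree at least $2$, and by Lemma~\ref{lem:ears} also $k\le3$.

Every vertex is avoided by some edge, so no vertex lies in all ears. Hence $k\ge2$, and if $k=2$ there are two gaps. Let $k=3$ and suppose there is no gap. As $n\ge4$, some vertex $u$ satisfies $x_i<u<y_i$. Then $y_{i+1}\le r(u)<l(u)^+\le x_{i-1}^+=x_{i+2}$, which is a gap after all. In both cases $D\ge4$.
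\end{proof}

Equality holds for $n=4,5$ by~\cite{GK}. For $n=6$, take the square with corners $(\pm1,\pm1)$, join $(0,\frac52)$ to its two lower corners, and join $(0,-\frac52)$ to its two upper corners.

\begin{lemma}\label{lem:arcs}
If $D\le5$ and $n>100$, then there are two disjoint arcs of vertices, neither spanning an edge, that together miss at most three vertices.
\end{lemma}

\begin{proof}
The interval $I_i=(x_i,y_{i+1})$ contains no ear, so it spans no edge. It suffices to cover all but three vertices by two such intervals, which we can then shrink to be disjoint. There are at most $5-k$ gaps. For $k=2$ take $I_1,I_2$. For $k=3$ do the same, numbering the ears so that $3$ is not a gap. For $k=4$ take $I_1,I_3$, where $2$ and $4$ are not gaps.

Let $k=5$, so there are no gaps, and put $W_i=(y_{i-1},x_{i+1})$. If some $W_i$ is empty, say $W_5$, take $I_1,I_3$. So assume there is a vertex $w_i\in W_i$ for every $i$. Call a vertex \emph{inner} if it is not an end of an ear. The $w_i$ are inner, and inner vertices have no empty slot. We show that no two inner vertices are adjacent. Then $n\le10+10\cdot9$ by Lemma~\ref{lem:key}, a contradiction.

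Let $\theta_i$ be $\rho_{x_i}$ or $\lambda_{y_i}$, according to the owner of $x_iy_i$. In both cases
\begin{equation}\label{eq:ear}
\theta_i<\nu(x_i,r(y_i))<\nu(x_i,u)+\pi\qquad\text{for all }u\in(x_i,y_i].
\end{equation}
An inner vertex $u$ is \emph{early} if $\rho_u<\theta_i$, where $x_i<u<x_{i+1}$. It is \emph{late} if $\lambda_u>\theta_j$, where $y_{j-1}<u<y_j$.

We claim that if $u\in(x_i,x_{i+1})$ and $u'\in(y_i,y_{i+1})$ are inner, then $u$ is early or $u'$ is late. Suppose not, and put $v=r(u)\ge y_{i+1}$ and $\tau=\nu(u,u')$. By Lemma~\ref{lem:angles},
\[
\theta_i<\rho_u<\tau<\lambda_{u'}<\theta_{i+1}\qquad\text{and}\qquad\rho_u>\nu(v,l(u)^+)-\pi .
\]
The last inequality and~\eqref{eq:ear} give $\theta_{i+1}<\rho_u+2\pi$, and symmetrically $\theta_i>\lambda_{u'}-2\pi$. So among the sums of the two ears, $u+v$, and $u'+l(u')$, one of the last two is highest in direction $\tau$. But in this direction $x_{i+1}$ is higher than $u$. Also $y_{i+1}$ is at least as high as $v$, since $\nu(y_{i+1},v)-\pi<\rho_u<\tau<\nu(y_{i+1},v)$ if $v\ne y_{i+1}$. Thus $x_{i+1}+y_{i+1}$ is higher than $u+v$. Symmetrically, $x_i+y_i$ is higher than $u'+l(u')$. This proves the claim.

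No $w_i$ is both early and late. By the claim, all $w_i$ are early or all are late. After a reflection none is late, and then every inner vertex is early.

Let $u\in(x_i,x_{i+1})$ be inner and put $\psi(u)=\nu(x_i,u)$ and $\beta=\nu(y_i,r(u))$. We have $\beta-\pi<\rho_u<\beta$ and $\psi(u)<\beta$. Suppose $\beta\le\psi(u)+\pi$. Then $u+r(u)$ is at least as high as $x_i+y_i$ in the directions $\rho_u$, $\beta$ and $\psi(u)+\pi$, hence on all of $[\rho_u,\psi(u)+\pi]$. This interval contains $\theta_i$ by~\eqref{eq:ear}, which is impossible. So $\beta>\psi(u)+\pi$.

Now let $v\in(u,u^+)$ be an inner neighbor of $u$. Then $v>y_{i+1}\ge x_{i+2}>y_i$, so $\psi(v)>\nu(y_i,v)\ge\beta>\psi(u)+\pi$. The same argument for $v$ and $u^+$ gives $\psi(u)+2\pi>\psi(v)+\pi$, a contradiction.
\end{proof}

\subsection{Two chains and their levels}

The rest of this section proves our main result.

\begin{theorem}\label{thm:main}
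For all sufficiently large $n$ we have $g_s^s(n)=2n-6$.
\end{theorem}

Suppose there are arbitrarily large drawings with $D\le5$. Every graph in $\mathcal G_s^s$ with at least two vertices has $D\ge3$. So after deleting at most two vertices the minimum degree is at least $2$, and then the graph is connected.

Taking an ultraproduct, we obtain one such drawing over the hyperreal numbers with infinitely many vertices. All statements about finite drawings transfer to it (see~\cite{Gold}). We write $s\approx t$ if $s-t$ is infinitesimal. A number is \emph{finite} if it is bounded by a real, and a set is called finite only if it is finite in the usual sense.

Let $A,B$ be the arcs of Lemma~\ref{lem:arcs} and $Z$ the set of remaining vertices. The drawing is \emph{split} if $Z=\emptyset$ can be achieved, and in that case we choose $A,B$ accordingly. Picture $A$ on the left and $B$ on the right, with the vertices of $Z$ at the top or the bottom. Extending each of $A,B$ at its ends by its own copy of $Z$ gives the \emph{left} and the \emph{right chain}. The words \emph{above} and \emph{below} refer to the order along a chain.

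We regard the neighbors of $v\in A\cup B$ as members of the opposite chain, and write $v^\up$ and $v^\dn$ for the topmost and the bottommost one. Lemma~\ref{lem:key} now reads as follows.
\begin{itemize}
\item[$(\star)$] Let $u$ be above $u'$, both in $A$ or both in $B$. If $u$ owns $uu^\dn$ and $u'$ owns $u'u'^\up$, then $u^\up$ is strictly below $u'^\up$ or $u^\dn$ is strictly below $u'^\dn$.
\end{itemize}
Call $v\in A\cup B$ \emph{regular} if neither $vv^\up$ nor $vv^\dn$ is exterior at its other end, and $v^\up,v^\dn$ are not both in $Z$. A regular vertex owns both edges, and we call $v^\up,v^\dn$ its \emph{targets}. Only finitely many vertices are not regular. Distinct regular vertices of a chain have distinct pairs of targets, so both chains are infinite.

Write $A=[a_1,a_2]$ and $B=[b_1,b_2]$ with $b_2<a_1<a_2<b_1^+$, and put $\nu^\up=\nu(b_2,a_1)$ and $\nu^\dn=\nu(a_2,b_1^+)$. An edge $e$ and its sum are \emph{left} if $\theta_e\in(\nu^\up,\nu^\dn)$ modulo $2\pi$, and \emph{right} otherwise. If $a\in A$ is regular, then $r(a)$ has a neighbor $z$ with $a<z<r(a)$ and $z<b_1^+$. Hence $\rho_a<\nu(a,z)<\nu^\dn$, and likewise $\lambda_a>\nu^\up$. So regular vertices of $A$ own left edges, and those of $B$ own right edges.

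Choose a point in the relative interior of each of the two faces of $Q$ with outer normals $\nu^\up$ and $\nu^\dn$. A small generic perturbation of the line through these points separates the left sums strictly from the right sums. Its normal towards the left sums lies in $(\nu^\up,\nu^\dn)$, and the opposite normal lies in $(\nu^\dn,\nu^\up+2\pi)$. Choose coordinates in which this line is $x=0$ and left sums have $x<0$. Then the leftmost vertex is not in $B$, and the rightmost one is not in $A$.

Define the \emph{level} of a vertex as $-x$ on the left chain and as $x$ on the right chain. By genericity all levels are distinct. Targets have smaller level than their owner. Along each of $A$ and $B$ the level increases up to a peak and then decreases. The peaks cut each chain into an \emph{upper} and a \emph{lower} part.

Let $U$ be the set of those targets for which only finitely many targets have smaller level. Ordered by level, $U$ is a copy of $\mathbb N$, and it contains the targets of its regular vertices. Since pairs of targets are distinct,
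\begin{equation}\label{eq:finite}
\text{for each $v\in U$, only finitely many vertices have smaller level than $v$.}
\end{equation}
If $v\in U$ is regular, then it is the target of a vertex that lies strictly between $v^\up$ and $v^\dn$ and has larger level than both. Therefore $v^\up$ lies in an upper part and $v^\dn$ in a lower part.

Let $\NW,\SW$ be the intersections of $U$ with the upper and lower part of the left chain, and $\NE,\SE$ those for the right chain. Within a part, \emph{deeper} means closer to the peak. A statement about \emph{deep} vertices is one that holds with finitely many exceptions. A regular vertex of $\NW$ has a \emph{straight} target in $\NE$ and a \emph{diagonal} target in $\SE$, and similarly for the other parts. A \emph{zigzag} is an infinite sequence $v_1,v_2,\dots$ of regular vertices that alternates between two parts, where $v_i$ is a target of $v_{i+1}$. We use the left-right and top-bottom symmetries of this setting freely.

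\begin{lemma}\label{lem:zigzag}
All four parts are infinite, and every vertex is a target of only finitely many vertices of $U$. There are zigzags of all four types $\NW$--$\NE$, $\SW$--$\SE$, $\NW$--$\SE$ and $\SW$--$\NE$.
\end{lemma}

\begin{proof}
If two vertices of $\NW$ share their diagonal target, then by $(\star)$ the deeper one has the less deep straight target. So the diagonal target maps are finite-to-one. Hence $\NW$ is infinite if and only if $\SE$ is, and in that case K\"onig's lemma gives a zigzag between them. The same holds for $\SW$ and $\NE$.

Suppose that only $\NW$ and $\SE$ are infinite. Take a zigzag $a_1,b_1,a_2,b_2,\dots$ with $a_i\in\NW$. The straight targets $q_i=a_i^\up$ and $q_i'=b_i^\dn$ take finitely many values. For this part of the proof, apply an affine map after which $Q$ contains a unit disc and has finite diameter. Choosing occurrences with $q_i<a_i<q_i'<b_i<q_i^+$, Lemma~\ref{lem:angles} gives
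\[
\nu(a_i,q_i')<\rho_{b_i}-\pi<\nu(q_i,b_i),\qquad
\nu(q_{i+1},b_i)<\rho_{a_{i+1}}<\nu(a_{i+1},q_i').
\]
There is an infinite set $J$ of indices on which $q_i\le q_{i+1}$ and on which $q_i=q$ and $q_i'$ are constant. The intervals $[\rho_{b_i}-\pi,\rho_{a_{i+1}}]$, $i\in J$, are then nonempty and pairwise disjoint, so the standard parts of their lengths tend to $0$. Thus $a_i+b_i$ and $a_{i+1}+b_i$ are extreme points of $Q$ in almost opposite directions. It follows that $|a_{i+1}-a_i|\ge1$ for all large $i\in J$.

Let $j$ be the successor of $i$ in $J$. For all but finitely many $i$, either $j=i+1$ or the angle $a_ia_{i+1}a_j$ is obtuse, so $|a_j-a_i|\ge1$. But the points $a_i$, $i\in J$, lie in this order on a convex curve inside $Q-q$, whose length is finite. This contradiction shows that all four parts are infinite.

Finally, suppose infinitely many $a\in\NW$ have the same straight target $b$. Choose a regular $a'\in\SW$ with $a'^\up$ deeper than $b$, and then one of these $a$ with $a^\dn$ deeper than $a'^\dn$. This contradicts $(\star)$. So the straight target maps are finite-to-one too, and K\"onig's lemma gives the remaining zigzags.
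\end{proof}

\subsection{Split drawings}

\begin{proposition}\label{prop:split}
The drawing is not split.
\end{proposition}

\begin{proof}
Suppose $Z=\emptyset$. Direct left edges from $A$ to $B$ and right edges from $B$ to $A$, so that the level decreases along every edge.

An edge whose tail is not its owner is the edge of an ear. Indeed, let a left edge $ab$ be owned by $b\in B$. In direction $\theta_{ab}$ the highest vertex $z$ lies in $A$, and its neighbors, which lie in $B$, are lower than $a$. So the arc of vertices at least as high as $a$ does not contain all of $B$, and on this arc $z$ lies between $a$ and $b$. On the piece from $a$ to $b$, the vertices of $A$ are at least as high as $a$ and those of $B$ at least as high as $b$. Hence this piece spans no other edge.

Consequently every vertex has at most one \emph{top} and one \emph{bottom out-edge}, leading to $v^\up$ and $v^\dn$, and at most five out-edges are missing in total. In a violation of $(\star)$, neither of the two owned edges is the edge of an ear. So $(\star)$ remains true for out-edges, and we use it in this form:
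\begin{itemize}
\item[$(\star')$] Let $u$ be above $u'$, let $u\to c$ be a bottom out-edge and $u'\to c'$ a top out-edge. Then $u$ has no neighbor at or above $c'$, or $u'$ has no neighbor at or below $c$.
\end{itemize}

Fix one zigzag of each type and let $X$ be the set of vertices reachable from them. By~\eqref{eq:finite}, $X$ is a copy of $\mathbb N$ when ordered by level, and \emph{first} and \emph{earlier} refer to this order. In this proof the four parts are taken inside $X$, and they are infinite. Every vertex of $X$ has an in-neighbor in $X$. As before, it follows that top out-edges end in upper parts and bottom out-edges in lower parts.

Call $S\subseteq X$ a \emph{base} if it has at most two vertices on one chain and at most one on the other, and some cofinite $F\subseteq X\setminus S$ consists of vertices with two out-edges, both ending in $F\cup S$.

\emph{There is no base.} The first vertex $v$ of $F$ has both out-neighbors in $S$, say $p\in\NW$ and $p'\in\SW$. No other vertex has this pair, so the second vertex of $F$ is on the left. Its out-neighbors are $v$ and the third vertex $q$ of $S$, which therefore lie in different parts, say $q\in\NE$ and $v\in\SE$. All other right vertices of $F$ are above $v$, and their bottom out-neighbors are at or above $p'$. By $(\star')$ none of them is adjacent to $p$. So $\{p',q,v\}$ is a base for $F\setminus\{v\}$. Repeating the argument, the next vertex of $F$ lies in $\NW$ and replaces $v$, and so on, while $p'$ and $q$ stay in the base. Hence $F\subseteq\NW\cup\SE$, which is absurd.

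We now construct a base. Let $a,b,a',b'$ be the first vertices of $\NW,\NE,\SW,\SE$, the \emph{corners}. The out-edges form four forests, one for each type of zigzag, whose roots correspond to missing out-edges. So at least three forests have a single root. In such a forest the two corners are adjacent: the earlier one is the root, and the later one points to a vertex with no possible out-neighbor in the forest. Up to symmetry, this leaves two cases.

\smallskip
\emph{Case 1: $ab$ is an edge and $a\to b'$.}
By $(\star')$ with $u=a$, no other neighbor of $b'$ in $X$ has a top out-edge. One of $a,b$ has no top out-edge, and neither has $b'$. Either $b'$ has no bottom out-edge, or its bottom out-neighbor has no out-edge at all. Let $N$ be the set of vertices of $X\setminus\{a,b,b'\}$ that miss an out-edge. Counting missing out-edges gives $|N|\le2$, and $|N|\le1$ unless $b$ has a bottom out-edge.

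Put $F=X\setminus(N\cup\{a,b,b'\})$. If $|N|\le1$, then $\{a,b\}\cup N$ is a base. Otherwise $b$ has a bottom out-edge, so $a'$ is earlier than $b$ and $a'\in N$. By $(\star')$ with $u=b$, no vertex of $F$ is adjacent to $a'$. So $\{a,b\}\cup(N\setminus\{a'\})$ is a base.

\smallskip
\emph{Case 2: $ab$ is an edge, $a'b'$ is not, $a'\to b$ and $b'\to a$.}
The forest on $\SW\cup\SE$ has two roots and the others have one. We may assume that $a'$ is earlier than $b'$, so that $a'$ is one of these two roots. If $b'$ is not the other, then its bottom out-neighbor $z\in\SW$ is. If $b'$ is the other, then after possibly exchanging the sides the first non-corner $z$ is on the left and has out-neighbors $b,b'$. Either way, $z$ is the first left non-corner, it is adjacent to $b'$, it has a top out-edge, and all other non-corners have two out-edges. Let $z_2$ be the second left non-corner.

Suppose $z\in\SW$. By $(\star')$ with $u'=z$, no other non-corner is adjacent to $b$. So $z_2^\up$ is a non-corner, and the first non-corner $y$ of $\NE$ is earlier than $z_2$. This forces $y^\up=a$. By $(\star')$ with $u'=b'$, every non-corner adjacent to $a$ has its bottom out-neighbor strictly below $z$, hence equal to $a'$. So $y^\dn=a'$, and $y$ is the only non-corner adjacent to $a$. By $(\star')$ with $u=y$, it is also the only one adjacent to $a'$. Thus $\{z,y,b'\}$ is a base.

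Suppose $z\in\NW$, so that $z$ has out-neighbors $b,b'$. By $(\star')$ with $u=z$, no other non-corner is adjacent to $b'$. So the first non-corner $y'$ of $\SE$ is earlier than $z_2$. A right non-corner earlier than $z_2$ has out-neighbors $a,a'$ or $z,a'$; in particular $y'$ is adjacent to $a'$. By $(\star')$ with $u'=a'$, no non-corner other than $z$ is adjacent to $b$. So $y=z_2^\up$ is a non-corner too, and $(\star')$ forces $y^\up=z$ and $y'^\up=a$. All other right non-corners are later than $z_2$, so they lie between $y$ and $y'$. By $(\star')$ with $u'=y'$ none of them is adjacent to $a$, and then by $(\star')$ with $u=y$ none is adjacent to $a'$. Thus $\{z,y,y'\}$ is a base.
\end{proof}

\subsection{Drawings that are not split}

We return to the parts of $U$. As all four are infinite, the peaks are the leftmost and the rightmost vertex. Keeping the line $x=0$, apply an affine map that puts the peaks on $y=0$ and gives $P$ width and height $1$. The upper parts now lie on the upper hull of $P$ and have $y>0$, and the lower parts have $y<0$. The standard part $\bar P$ of $P$ has nonempty interior.

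\begin{lemma}\label{lem:nested}
Let $v,\tilde v\in\NW$ be regular, with $\tilde v$ deeper than $v$ and $\tilde v^\up$ deeper than $v^\up$. Then $\tilde v+\tilde v^\up$ is higher than $v+v^\up$ in all directions of $[\lambda_{\tilde v},\nu(v,\tilde v)+\pi]$. Moreover, $\lambda_v<\lambda_{\tilde v}$.
\end{lemma}

\begin{proof}
Put $\nu=\nu(v,\tilde v)$. By Lemma~\ref{lem:angles}, $\nu<\lambda_{\tilde v}<\mu_{\tilde v}<\nu+\pi$. All four vertices lie on the upper hull, so $v^\up$ is higher than $\tilde v^\up$ in direction $\nu$. Hence $\tilde v+\tilde v^\up$ is the higher sum at $\nu+\pi$. It is also higher at $\lambda_{\tilde v}$, and therefore in between. The last claim follows because $\lambda_v<\mu_v<\nu+\pi$.
\end{proof}

\begin{lemma}\label{lem:thin}
The standard part $\bar Q$ of $Q$ is contained in a line.
\end{lemma}

\begin{proof}
Suppose not. Then in both $P$ and $Q$, every chord is at least a fixed positive real multiple of the shorter boundary arc between its ends. Let $c^\up$ and $c^\dn$ be the upper and the lower point of $\partial Q$ on $x=0$.

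Let $v_1,v_2,\dots$ be an $\NW$--$\NE$ zigzag. Its sums $s_i=v_i+v_{i+1}$ are alternately left and right. By Lemma~\ref{lem:nested}, the arcs of $\partial Q$ from $s_i$ to $s_{i+1}$ through $c^\up$ form an increasing sequence. An $\SW$--$\SE$ zigzag gives a similar sequence through $c^\dn$.

The arcs of the two sequences are disjoint. Otherwise, up to symmetry, there are regular $a\in\NW$ and $a'\in\SW$ with $\rho_{a'}<\lambda_a$. Then $\frac\pi2<\mu_{a'}<\rho_{a'}<\lambda_a<\mu_a<\frac{3\pi}2$, so the $y$-coordinate of $a+a^\up$ is at most that of $a'+a'^\dn$. But the former is positive and the latter is negative.

So we may assume that all arcs through $c^\up$ have at most half the perimeter. As $s_{i+1}-s_i=v_{i+2}-v_i$, there is a real $\kappa>0$ with
\begin{equation}\label{eq:steps}
|v_{j+2}-v_j|\ge\kappa\,|v_{i+2}-v_i|\qquad\text{for all }j\ge i .
\end{equation}
Write $p\equiv p'$ if $|p-p'|$ is at most a finite multiple of some $|v_{i+2}-v_i|$. This is an equivalence relation compatible with addition. Of the disjoint arcs of $\partial P$ between consecutive vertices of a zigzag in one part, all but at most one are the shorter arc between their ends. So all deep vertices of $\NW$ are equivalent to one point $\mathbf a$, and those of $\NE$ to one point $\mathbf b$. On the other hand, no deep vertex of $\SW$ is equivalent to $\mathbf a$: both arcs of $\partial P$ between it and a vertex of $\NW$ contain infinitely many steps $v_jv_{j+2}$, and~\eqref{eq:steps} applies. Likewise, no deep vertex of $\SE$ is equivalent to $\mathbf b$.

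If a left and a right sum are equivalent, then both are equivalent to $c^\up$ or both to $c^\dn$. We have $\mathbf a+\mathbf b\equiv c^\up$. A deep vertex $b'\in\SE$ on an $\NW$--$\SE$ zigzag lies on a left and a right edge whose sums are equivalent to $\mathbf a+b'\not\equiv\mathbf a+\mathbf b$. Hence $\mathbf a+b'\equiv c^\dn\not\equiv c^\up$. It follows that all deep vertices of $\SE$ are equivalent to $c^\dn-\mathbf a$, and similarly those of $\SW$ to $c^\dn-\mathbf b$. So the deep left and right sums of an $\SW$--$\SE$ zigzag are equivalent to $2c^\dn-c^\up$. This point is equivalent to neither $c^\up$ nor $c^\dn$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flat}
All points of $Q$ and all deep vertices of $U$ have $x\approx0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin} there is an affine function $\xi$ with unit gradient such that $\xi(u)+\xi(v)\approx0$ for every edge $uv$. So $|\xi|$ changes infinitesimally along edges. The drawing is not split, so some edge has both ends on the same side of $\xi=0$, and there $\xi\approx0$. Since the graph is connected and $\bar P$ has interior,
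\begin{equation}\label{eq:fill}
\text{the standard parts of the values $|\xi(v)|$ fill an interval $[0,c]$ with $c>0$.}
\end{equation}
The standard parts of the vertices of $\NW,\SW,\NE,\SE$ move monotonically along $\partial\bar P$, so they converge to points $a_\infty,a'_\infty,b_\infty,b'_\infty$. By the zigzags, each of the four points of $\{a_\infty,a_\infty'\}+\{b_\infty,b_\infty'\}$ is a limit of left sums and of right sums. So these points lie in $\bar Q$ and on $x=0$.

Suppose $\bar Q$ is not contained in $x=0$. Then the four points coincide, so $a_\infty=a_\infty'$ and $b_\infty=b_\infty'$. Consider the arc of $A$ between a vertex of $\NW$ and one of $\SW$, and the analogous arc of $B$. They are disjoint, so as their ends get deeper, one of them shrinks to a point, say that of $B$. Let $\varepsilon>0$ be real. By~\eqref{eq:finite}, all but finitely many vertices of $B$ are within $\varepsilon$ of $b_\infty$. Then all but finitely many vertices of $A$ have a neighbor there. This contradicts~\eqref{eq:fill}.

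So we may take $\xi=x$. By~\eqref{eq:finite} and~\eqref{eq:fill}, no level in $U$ has positive standard part. On each hull the vertices of $A$ are to the left of those of $B$, that is, their levels have positive sum. Hence all deep levels are infinitesimal.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flat}, the $x$-range of $P$ is $[-\frac12,\frac12]$ up to infinitesimals, and the deep vertices lie in its middle. So chords between deep vertices of the same hull have finite slope, and the two hulls are at non-infinitesimal distance there. Stretch the $x$-axis so that $Q$ has width $1$. Normalize $y$ so that deep upper vertices have $y\approx1$ and deep lower vertices have $y\approx-1$. The slopes just mentioned are now infinitesimal.

The sums of deep straight edges have $y\approx\pm2$, and those of deep diagonal edges have $y\approx0$. The new $\bar Q$ has width $1$ and contains $(0,\pm2)$. Hence for $-1\le y\le1$ the left and the right boundary of $Q$ consist of points with $x<0$ and $x>0$, respectively. Their outer normals there are $(-1,\sigma)$ and $(1,\sigma)$, with $\sigma$ finite and nondecreasing in $y$. We call these values of $\sigma$ the \emph{tilts} of the left and the right side.

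\smallskip
\emph{Step 1: periodicity.}
The \emph{drop} of an edge from a regular vertex to a target is the difference of their levels. It equals $|x|$ of the sum. So deep diagonal edges owned on the left have drop $\approx w_A$ and those owned on the right have drop $\approx w_B$, where $p=w_A+w_B>0$ is the width of $\bar Q$ at $y=0$.

Among deep vertices of a part, a deeper vertex has a strictly deeper diagonal target. Otherwise two sums on the same side, both with $y\approx0$, would differ by a nonzero vector of infinitesimal slope, whereas tilts are finite. Taking the diagonal target twice is thus an eventually strictly increasing map of a part to itself that decreases depth. So it is eventually a shift by a fixed number of positions, and it lowers levels by $\approx p$.

In particular, every deep vertex is the diagonal target of exactly one vertex of $U$. Measured from a fixed deep vertex, the deep levels are finite. Their standard parts tend to infinity and take finitely many values modulo $p$.

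\smallskip
\emph{Step 2: straight edges.}
A \emph{pair} $I=(v,\tilde v)$ consists of two deep vertices of one part, with $\tilde v$ the deeper. Let $d>0$ be the difference of their levels, put $g=(y(\tilde v)-y(v))/d\approx0$, and define
\[
\|I\|_\sigma=d\,(1+\sigma g).
\]
From $v$ to $\tilde v$, the function $-x+\sigma y$ changes by $\|I\|_\sigma$ on the left chain and by $-\|I\|_{-\sigma}$ on the right chain. If the straight targets of $I$ form a pair $I'$, in the same order, then
\begin{equation}\label{eq:straight}
\|I'\|_{-\sigma}<\|I\|_\sigma\qquad\text{for every tilt $\sigma$ of the side of $I$.}
\end{equation}
Indeed, for $I$ in $\NW$ the direction $(-1,\sigma)$ lies in the range of Lemma~\ref{lem:nested}, because $\tilde v+\tilde v^\up$ has $y\approx2$ and $\nu(v,\tilde v)\approx\frac\pi2$. The other parts are symmetric.

By~\eqref{eq:straight}, the standard part of the straight drop is nondecreasing along each part. (If the targets do not form a pair in the same order, this is clear.) It is at most $1$, so by Step~1 it takes finitely many values and is eventually constant. Call the constants $w_A^\up,w_A^\dn,w_B^\up,w_B^\dn$ for $\NW,\SW,\NE,\SE$. Convexity of $Q$ gives $w_A^\up+w_A^\dn\le2w_A$. Levels tend to infinity along the straight zigzags, so $w_A^\up+w_B^\up>0$ and $w_A^\dn+w_B^\dn>0$.

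\smallskip
\emph{Step 3: diagonal edges.}
Let $W$ be a finite set of sufficiently deep vertices. We claim that after a shear $y\mapsto y-sx$ with $s\approx0$, which affects nothing above, there are left tilts $\sigma^\dn\le\sigma^\up$ with the following property. If a pair $I$ and the pair $I''$ of its diagonal targets lie in $W$, then
\begin{equation}\label{eq:diag}
\|I\|_{\sigma^\up}\le\|I''\|_{-\sigma^\dn}\ \text{ for $I$ in $\NW$},\qquad
\|I\|_{\sigma^\dn}\le\|I''\|_{-\sigma^\up}\ \text{ for $I$ in $\SW$}.
\end{equation}
The slope of the chord between consecutive vertices increases with depth in $\NW$ and $\SE$, and decreases in $\NE$ and $\SW$. Slopes in $\NW$ exceed those in $\NE$, and slopes in $\SE$ exceed those in $\SW$.

Suppose first that eventually the slopes in $\NW$ are at least those in $\SW$, and the slopes in $\SE$ are at least those in $\NE$. After a shear, $g\le0$ for deep upper pairs and $g\ge0$ for deep lower pairs. Let $\sigma^\up$ and $\sigma^\dn$ be left tilts at $y=1$ and $y=-1$. The chord between the two diagonal sums of $I$ has a normal $(-1,\sigma)$ with $\sigma^\dn\le\sigma\le\sigma^\up$, so $\|I\|_\sigma=\|I''\|_{-\sigma}$. The signs of $g$ now give~\eqref{eq:diag}.

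Otherwise all slopes in $\NE$ exceed all slopes in $\SE$, or all slopes in $\SW$ exceed all slopes in $\NW$. After a shear, over the $x$-range of $W$ one hull is strictly increasing and the other is strictly decreasing. Then a horizontal line with $y\approx0$ separates the $\NW$--$\SE$ sums of $W$ from its $\SW$--$\NE$ sums, and a sum moves away from this line when both of its vertices get deeper. Let $\sigma^\up=\sigma^\dn=\sigma$ be a left tilt at this line. Along the left boundary of $Q$, the function $-x+\sigma y$ does not increase as we move away from the line. This is~\eqref{eq:diag}.

\smallskip
\emph{Step 4: the contradiction.}
We use two moves on pairs of the right chain with $d\approx p$. Such pairs exist by Step~1, and both moves preserve $d\approx p$ by Steps~1 and~2.

A \emph{flip} takes a pair $I''$ to the left pair $I$ whose diagonal targets are $I''$, and then to the straight targets of $I$. It exchanges $\NE$ and $\SE$. Two flips raise the level by $\approx\delta_1=2w_A-w_A^\up-w_A^\dn\ge0$. A \emph{descent} takes straight targets twice. It stays in the same part and lowers the level by $\approx\delta_2$, for a real $\delta_2>0$ depending on the part.

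In each of $\NE$ and $\SE$ start with a sufficiently deep pair. Repeatedly descend if the standard part of the level exceeds its initial value by at least $\delta_2$, and flip twice otherwise. The levels stay in a bounded range, so only a finite set $W$ of vertices is ever involved, and both sequences return to a pair visited before.

Apply Step~3 to $W$. Define the \emph{size} of a pair $I$ as $\|I\|_{-\sigma^\up}$ in $\NE$ and as $\|I\|_{-\sigma^\dn}$ in $\SE$. By~\eqref{eq:straight} and~\eqref{eq:diag}, every flip strictly decreases the size.

Let $\tau$ be a right tilt. If $\sigma^\up+\tau\ge0$, consider the sequence in $\NE$ and put $\sigma=\sigma^\up$. Otherwise $\sigma^\dn+\tau<0$, and we consider the sequence in $\SE$ and put $\sigma=\sigma^\dn$. Let a descent take $I$ via $I'$ to $I''$, where $I$ and $I'$ have parameters $d,g$ and $d',g'$. By convexity of $P$, we have $g+g'\le0$ on the upper hull and $g+g'\ge0$ on the lower hull. In both cases
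\[
(1+\tau g)(1+\sigma g')-(1-\sigma g)(1-\tau g')=(\sigma+\tau)(g+g')\le0 .
\]
Using~\eqref{eq:straight} twice, we obtain
\[
\|I''\|_{-\sigma}<d'(1+\sigma g')<d\,\frac{(1+\tau g)(1+\sigma g')}{1-\tau g'}\le d\,(1-\sigma g)=\|I\|_{-\sigma}.
\]
So every move of this sequence strictly decreases the size, and no pair can recur. This contradiction shows that $D\ge6$ for all large drawings. Theorem~\ref{thm:lower} gives the matching construction.
\end{proof}

\section{Minkowski sums}

A point of $A+A$ is either the sum of an edge on $A$ or a point $2a$ with $a\in A$. Points of the second kind contribute exactly three more to the maximum.

\begin{theorem}\label{thm:mink}
For all $n\ge3$ we have $\widetilde g_s^s(n)\ge2n-3$, with equality for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The lower bound is given by the $2n-6$ sums of Theorem~\ref{thm:lower} together with $2q,2Rq,2R^2q$.

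Let $A$ be a strictly convex set of $n$ points and let $X\subseteq A+A$ be strictly convex, with $t$ points of the form $2a$. Representing each other point of $X$ by one edge gives a drawing on $A$. For large $n$, Theorem~\ref{thm:main} yields $|X|\le2n-6+t$.

Choose each direction $\theta_e$ so that the sum of $e$ is the unique highest point of $X$. If $2a\in X$, then $a$ owns no edge $ab$, since otherwise $2a$ would be higher than $a+b$. By Lemma~\ref{lem:ext}, $|X|\le2(n-t)+t=2n-t$. Adding the two bounds gives $|X|\le2n-3$.
\end{proof}

\section{Conclusions}

We have determined $g_s^s(n)$ and $\widetilde g_s^s(n)$ for all large $n$, and shown that graphs of strong convex dimension $2$ need not be $2$-degenerate. Finitely many values remain open. For those, $g_s^s(n)$ is one of $2n-6$, $2n-5$, $2n-4$, and $\widetilde g_s^s(n)$ is $2n-3$ or $2n-2$. It would be interesting to have an explicit threshold in Theorem~\ref{thm:main} and a list of the graphs of deficiency at most $5$. We have not addressed the other conjecture of~\cite{GK}, that every graph has a subdivision in $\mathcal G_s^s$.

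\end{document}
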